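# Two-sided potential estimates for nonlocal parabolic equations in the supercritical fast-diffusion range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-negative solutions of finite mass to $(u^q)_t+\mathcal Lu=\mu$, where $\mathcal L$ is a nonlocal operator of $p$-Laplace type with a measurable, time-dependent kernel and $\mu$ is a measure. In the supercritical fast-diffusion range we prove that $u^q$ is comparable, at every point, to a nonlinear potential of $\mu$ that does not depend on the kernel. In the upper part of the range the potential is given by explicit integrals of Wolff type. In the lower part it includes a cascade of long jumps. As consequences we obtain a superposition principle up to a constant and sharp bounds for fundamental solutions.

## 1. Introduction and Main Results

This paper deals with non-negative solutions of the Cauchy problem
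$$(u^q)_t+\mathcal Lu=\mu\quad\text{in }S_T:=\mathbb R^N\times(-\infty,T),\qquad u=0\ \text{ for }t<0.\tag{1.1}$$
Here $\mu$ is a finite non-negative measure on $\mathbb R^N\times[0,T)$. An initial datum is the part of $\mu$ carried by $\{t=0\}$. The operator is
$$\mathcal Lu=\mathrm{P.V.}\int_{\mathbb R^N}K(x,y,t)\,|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))\,dy,\tag{1.2}$$
and its kernel is only assumed to be measurable, with
$$\frac{K_1}{|x-y|^{n}}\le K(x,y,t)=K(y,x,t)\le\frac{K_2}{|x-y|^{n}},\qquad \sigma:=sp<N,\quad n:=N+\sigma,\tag{1.3}$$
where $s\in(0,1)$ and $K_1>0$. We work in the range
$$\max\Big\{p_c,\frac{2N}{N+s}\Big\}<p<q+1,\qquad p_c:=\frac{(q+1)N}{N+sq}.\tag{1.4}$$
For $q\ge1$ this is the whole supercritical fast-diffusion range $p_c<p<q+1$. We call $N,s,p,q,K_1,K_2$ the data. The letters $C$ and $c$ stand for positive constants determined by the data, and $\asymp$ means comparability with such constants.

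We first recall what is known. Kilpeläinen and Malý [12] bounded solutions of $-\Delta_pu=\mu$ from above and below by the Wolff potential of $\mu$. For local nonlinear parabolic equations, upper bounds by potentials were found by Liskevich, Skrypnik and Sobol [16], Liskevich and Skrypnik [15], and Bögelein, Duzaar and Gianazza [3].

In the nonlocal setting, the two-sided elliptic estimate is due to Kuusi, Mingione and Sire [13]. For linear parabolic equations, see the heat kernel bounds in [7] and the potential estimates in [17]. For the model equations of fast diffusion, Vázquez [22, 23] determined the decay of the fundamental solution; see also [4]. The decay changes at the exponent $\widetilde p_c\in(p_c,q+1)$ given by
$$s\widetilde p_c(\widetilde p_c-1)+N(\widetilde p_c-q-1)=0.$$

For rough kernels and $\mu=0$, Savchenko, Skrypnik and Yevgenieva [19] proved a Harnack inequality when $\widetilde p_c<p<q+1$. They also showed that $u^q$ at a point is controlled from both sides by weighted integrals of $u^{p-1}$, and they asked about the range $p_c<p\le\widetilde p_c$. Cassanello, De Filippis and Stanko [6] reached this range, with no time gap, for time-independent kernels. Integral Harnack estimates are given in [20].

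These Harnack estimates compare a solution with itself. Here we determine its size from the data alone. We know of no such result in the literature for a general measure in the range (1.4), even for the model kernel.

To state the results, put, for $\Lambda\ge0$ and $a,\tau,r>0$,
$$\varphi_\Lambda(a):=\big((\Lambda+a)^{1/q}-\Lambda^{1/q}\big)^{p-1},\qquad r_\Lambda(a,\tau):=\Big(\frac{\tau\varphi_\Lambda(a)}{a}\Big)^{1/\sigma},\qquad \Gamma_r(z):=\frac{c_{N,\sigma}\,r^\sigma}{(r+|z|)^{n}},\tag{1.5}$$
where $\int\Gamma_r=1$. A layer of density $a$, lying on top of the density $\Lambda$, spreads over the distance $r_\Lambda(a,\tau)$ in time $\tau$. For a finite measure $\nu$ on $\mathbb R^N$ define the maximal function
$$H(y):=\sup\big\{a>0:\ \nu(B_r(y))>ar^N\ \text{for }r=r_\Lambda(a,\tau)\big\},\qquad\sup\emptyset:=0.\tag{1.6}$$
A positive, locally Lipschitz function $b$ is an *$A$-weight* for $(\Lambda,\tau)$ if, with $\varrho:=r_\Lambda(b,\tau)$,
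$$|\nabla b|\le \frac{Ab}{\varrho}\ \text{ a.e.},\qquad \big(\Gamma_{\varrho(y)}*\varphi_\Lambda(b)\big)(y)\le A\,\varphi_\Lambda(b(y))\ \text{ for all }y.\tag{1.7}$$
We say that $b$ *dominates* $\nu$ if $b\ge H$, and we set
$$\Pi_\Lambda(\nu,\tau;x):=\inf\{b(x):\ b\text{ is a $2$-weight dominating }\nu\}.\tag{1.8}$$
Finally, for $z_0=(x_0,t_0)$ let $\mu_j(E):=\mu\big(E\times[t_0-2^{1-j},t_0-2^{-j})\big)$ and
$$\mathbf P_\Lambda(z_0):=\sum_{j\in\mathbb Z}\Pi_\Lambda(\mu_j,2^{-j};x_0),\qquad \mathbf W^\mu(z_0):=\inf\{\Lambda>0:\ \mathbf P_\Lambda(z_0)\le\Lambda\}.\tag{1.9}$$
These quantities involve neither $u$ nor $K$.

Solutions are defined in Section 2. We use the pointwise representative
$$u_*(z_0):=\lim_{r\to0}\ \operatorname*{ess\,inf}_{B_r(x_0)\times(t_0-r,t_0)}u .$$

**Theorem 1.1.** *Let $u$ be a solution of (1.1)–(1.3), and let (1.4) hold. Then*
$$C^{-1}\,\mathbf W^\mu(z_0)\le u_*(z_0)^q\le C\,\mathbf W^\mu(z_0)\qquad\text{for every }z_0\in S_T.\tag{1.10}$$
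*At almost every point the same holds with $u$ in place of $u_*$.*

**Corollary 1.2.** *Let $u,u_1,u_2$ solve (1.1) with measures $\mu\le\mu^1+\mu^2$ and with three arbitrary kernels satisfying (1.3). Then $u\le C(u_1+u_2)$ almost everywhere.*

In particular, any two solutions with the same measure are comparable, whatever their kernels. Above $\widetilde p_c$ the infimum in (1.8) can be computed.

**Theorem 1.3.** *Assume in addition that $(p-1)n>N\max\{1,q\}$; for $q\ge1$ this means $p>\widetilde p_c$. Then Theorem 1.1 remains true if $\Pi_\Lambda$ is replaced in (1.9) by*
$$\Pi^*_\Lambda(\nu,\tau;x):=\int_{\{H>0\}}H(y)\,\Gamma_{r_\Lambda(H(y),\tau)}(x-y)\,dy.\tag{1.11}$$

**Corollary 1.4.** *Let $\mu=M\delta_{(0,0)}$, and put $\beta:=(p-1)/q$, $\ell:=(M^{\beta-1}t)^{1/(\sigma-N(1-\beta))}$ and $\xi:=1+|x|/\ell$. In the whole range (1.4), for $0<t<T$,*
$$u_*(x,t)^q\asymp\frac{M}{\ell^N\xi^{n}}\Big(1+\int_1^\xi\rho^{N-n\beta-1}\,d\rho\Big)^{\frac1{1-\beta}}.\tag{1.12}$$

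Theorem 1.1 is deduced from two propositions. The first is the lower bound.

**Proposition 1.5.** *If $\Lambda>C\,u_*(z_0)^q$, then $\mathbf P_\Lambda(z_0)\le\Lambda$.*

The second is the upper bound.

**Proposition 1.6.** *Suppose $\mathbf P_{\Lambda_0}(z_0)\le\Lambda_0$. Then there are $\rho_i\to0$ and $T_i\to0$ such that the mean value of $(u-C\Lambda_0^{1/q})_+^{p-1}$ over $B_{\rho_i}(x_0)\times(t_0-T_i,t_0-T_i/2)$ tends to zero.*

These results explain the role of $\widetilde p_c$. For $p>\widetilde p_c$, mass reaches a distant point essentially in one jump, which gives (1.11). For $p\le\widetilde p_c$, mass that has jumped once becomes a source at least as strong as the original one. The second condition in (1.7) accounts for all generations of such jumps. Accordingly, (1.12) decays like
$$|x|^{-n},\qquad |x|^{-n}(\log|x|)^{1/(1-\beta)},\qquad |x|^{-\sigma/(1-\beta)}$$
above, at, and below $\widetilde p_c$. This extends the three regimes of [22, 23] to rough kernels and to the doubly nonlinear equation. Theorem 1.3 fails at $p=\widetilde p_c$ (Remark 6.1).

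Several tools come from earlier work. Raising levels step by step goes back to [12], and bounded test functions to [2]. Moving levels are taken from [11, 14]; Lemma 2.9 is a variant of [6, Lemma 3.2]. Lemma 2.3(b) is in the spirit of [18], and Lemma 2.5 is analogous to Wolff's inequality [9]. The integral equation in Lemma 3.3 is related to the sublinear problems in [5], and its radius function resembles the one in [21].

We do not discuss existence of solutions or local versions of (1.10). We also leave open the case $q<1$, $p_c<p\le 2N/(N+s)$.

Section 2 contains the definitions, the properties of weights, the energy estimates and the De Giorgi type lemmas. Expansion of positivity is the subject of Section 3. Propositions 1.5 and 1.6 are proved in Sections 4 and 5, and the remaining statements in Section 6.

## 2. Auxiliary Propositions

### 2.1. Definitions and Notations

We write $w=u^q$, $B_\rho=B_\rho(0)$, $\beta_1=\min\{\beta,p-1\}$ and $\beta_2=\max\{\beta,p-1\}$. Condition (1.4) is equivalent to
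$$\beta<1,\qquad\beta_1>1-\sigma/N.\tag{2.1}$$
Put $\gamma:=\sigma/(2\max\{1,\beta_2\})$ and $p_\varepsilon:=(p-1)(1+\varepsilon)$. The number $\varepsilon>0$ depends only on the data. It is taken small enough for finitely many requirements below, the first being $p_\varepsilon\le q$. Let
$$\mathcal E(u,\psi):=\iint_{\{u(x,t)>u(y,t)\}}K\,(u(x,t)-u(y,t))^{p-1}(\psi(x,t)-\psi(y,t))\,dx\,dy.$$

**Definition 2.1.** Let $u\ge0$ vanish for $t<0$. Assume that $w\in L^1(S_T)$ and that $|u(x,t)-u(y,t)|^{p-1}|x-y|^{1-n}$ is locally integrable. We call $u$ a *solution* if
$$-\iint\partial_t\big[G(\xi,k(t))\psi(x,t)\big]\Big|_{\xi=u}dx\,dt+\int\mathcal E\big(u,g(u-k)\psi\big)\,dt\le\sup g\int\psi\,d\mu\tag{2.2}$$
for every bounded, non-decreasing Lipschitz function $g$, every Lipschitz function $k(t)$, and every Lipschitz $\psi\ge0$ with compact support in $S_T$. Here $G(\xi,k):=\int_0^\xi g(\zeta-k)\,d\zeta^q$.

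The integrand of $\mathcal E$ in (2.2) is a non-negative function plus an integrable one, so (2.2) makes sense. The choices $g=\pm1$ give (1.1) in the sense of distributions. Finite energy is not required, so singular measures are admissible. By Fatou's lemma, (2.2) is preserved under approximation when the measures converge weakly, $w$ converges in $L^1$, and the fluxes converge in $L^1_{\rm loc}$.

**Lemma 2.2.** *Every non-negative distributional solution of (1.1) with $w\in L^1(S_T)$ and $u\in L^p_{\rm loc}(-\infty,T;W^{s,p}_{\rm loc})$ is a solution in the sense of Definition 2.1.*

*Proof.* The integrability of the flux follows from Hölder's inequality. Let $\phi=g(u-k)\psi$ and $\phi^h(t)=h^{-1}\int_t^{t+h}\phi$. As in [1], monotonicity of $g$ gives
$$G(u(t),k(t))-G(u(t-h),k(t))\le g(u(t)-k(t))\,(w(t)-w(t-h)).$$
Multiply by $\psi/h$ and integrate. The right-hand side becomes $-\iint w\,\partial_t\phi^h$. Test the equation with spatial mollifications of $\phi^h$ and use $\phi^h\le(\sup g)\psi^h$. This bounds the right-hand side by
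$$\sup g\int\psi^h\,d\mu-\int\mathcal E(u,\phi^h)\,dt.$$
Letting $h\to0$ gives (2.2). ∎

A time $t$ is *regular* if it is a Lebesgue point of $t\mapsto w(\cdot,t)\in L^1(\mathbb R^N)$ and $\mu(\mathbb R^N\times\{t\})=0$. Almost every time is regular. Inequality (2.2) holds between any two regular times, with the usual boundary terms. Suprema in $t$ are taken over regular times.

To *normalize at* $(L,a,r,y)$ means the following. We take $y$ as the origin, $r$ as the unit of length, $ar^\sigma/\varphi_L(a)$ as the unit of time, and $ar^N$ as the unit of mass. We then set
$$v=\frac{w-L}{a},\qquad f=\frac{u-L^{1/q}}{\varphi_L(a)^{1/(p-1)}}.$$
Then $v=m(f)$ with an increasing function $m$ satisfying $m(0)=0$ and $m(1)=1$. Also $f_+^{p-1}=\varphi(v_+)$, where $\varphi:=\varphi_L(a\,\cdot)/\varphi_L(a)$. The pair $(v,f)$ satisfies (2.2) in place of $(w,u)$, with a kernel obeying (1.3).

### 2.2. Algebraic Lemma

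Direct calculation gives
$$\begin{gathered}\beta_1\le\frac{a\varphi_L'(a)}{\varphi_L(a)}\le\beta_2,\qquad\varphi_{kL}(ka)=k^\beta\varphi_L(a),\qquad\varphi_L(a)\asymp\big(a(L+a)^{\frac1q-1}\big)^{p-1},\\ (L^{1/q}-u)_+^{p-1}\le C\varphi_L((L-w)_+).\end{gathered}\tag{2.3}$$
By (2.1), the radius $r=r_L(a,\tau)$ satisfies
$$\Big|\frac{d\log r}{d\log a}\Big|\le\frac1{2\gamma},\qquad\frac{d\log(ar^N)}{d\log a}\ge c.\tag{2.4}$$
We omit $L$ and $\tau$ from the notation when they are fixed.

**Lemma 2.3.** (a) *Let $\nu(B_{r(a)}(y))>a\,r(a)^N$, $a'=\delta a$ with $\delta\le1$, and $r'\asymp r(a')$. Then some ball of radius $r'/2$ centred in $B_{r(a)}(y)$ has $\nu$-mass at least $c\,\delta^{-c}a'r'^N$.*

(b) *Let $B$ be a ball with radius in $[\frac12,4]$, and let $E\subset B$ with $|E|\le V\le c$. Then $\int_{B\setminus E}|x-y|^{-n}dy\ge cV^{-\sigma/N}$ for all $x\in B$.*

*Proof.* (a) By covering, one such ball has mass at least $ca\min\{r(a),r'\}^N$. Now use (2.4).

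(b) For $d=CV^{1/N}$ the set $B\cap B_d(x)$ has measure at least $2V$. ∎

For a time interval $I$ put
$$\mathcal D_h(B,I):=h^{p-1}\int_I\int_{B\cap\{f>2h\}}\int_{B\cap\{f\le h\}}|x-y|^{-n}\,dy\,dx\,dt.$$
If $\sup_I|B\cap\{f>h\}|\le V\le c$, then (b) gives
$$h^{p-1}\,|(B\times I)\cap\{f>2h\}|\le CV^{\sigma/N}\mathcal D_h(B,I).\tag{2.5}$$

We also use the following standard lemma [8, Lemma 6.1]. If $E$ is bounded on $[\rho_0,\rho_1]$ and $E(\rho')\le\frac12E(\rho)+C(\rho-\rho')^{-C}$ for all $\rho'<\rho$, then $E(\rho_0)\le C(\rho_1-\rho_0)^{-C}$.

### 2.3. Weights

Positive constants are $1$-weights. By (2.3), multiplying a weight by a constant changes $A$ only by a controlled factor.

**Lemma 2.4.** *Let $b$ be an $A$-weight for $(L,\tau)$, where $A\ge1$.*

(a) *The radius $\varrho$ is $CA$-Lipschitz, and $\frac12b(y)\le b(z)\le2b(y)$ for $|z-y|\le c\varrho(y)/A$. The maximum of two $A$-weights is a $C(A)$-weight.*

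(b) *Let $\tilde b>0$, $\tilde\varrho=r_{\tilde L}(\tilde b,\tilde\tau)$ and $D\ge A$. Suppose that for all $y,z$*
$$|\nabla\log\tilde b|\le\frac D\varrho,\qquad\frac{\varphi_{\tilde L}(\tilde b(z))}{\varphi_{\tilde L}(\tilde b(y))}\le D\,\frac{\varphi_L(b(z))}{\varphi_L(b(y))},\qquad\tilde\varrho\le\Big(\frac cD\Big)^{\frac{n+2}\sigma}\varrho .$$
*Then $\tilde b$ is a $2$-weight for $(\tilde L,\tilde\tau)$.*

(c) *There are $\vartheta\in(0,1)$, depending on the data, and $k_0=k_0(A)$ with the following property. Suppose that $b$ dominates $\nu/A$, that $\Lambda>0$ satisfies $L\le\Lambda\le L+\inf b$, and that $\tau/A\le\tilde\tau\le A\tau$. Then for $k\ge k_0$ the function $k^\vartheta b$ is a $2$-weight for $(k\Lambda,\tilde\tau)$ and dominates $A\nu$.*

*Proof.* For $\rho,d\le\varrho$ we have
$$\Gamma_\rho(z)\le(\rho/\varrho)^\sigma(2\varrho/d)^n\,\Gamma_\varrho(z)\qquad\text{if }|z|\ge d.\tag{2.6}$$

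(a) The first two claims follow from (1.7) and (2.4). For the last one it suffices to show
$$(\Gamma_{r(a)}*\varphi_L(b))(y)\le C(A)\varphi_L(a)\qquad\text{for }a\ge b(y).$$
If $r(a)\le\varrho(y)$, split the integral at the distance $d=c\varrho(y)/A$ and use (2.6). Otherwise use $\Gamma_{r(a)}\le(r(a)/\varrho)^\sigma\Gamma_\varrho$ together with $(r(a)/\varrho)^\sigma\varphi_L(b)=\varphi_L(a)b/a$.

(b) The gradient bound is immediate. Split the convolution at $d=c\varrho(y)/D$. The inner part is at most $\frac32\varphi_{\tilde L}(\tilde b(y))$. By (2.6) the outer part is at most $C(\tilde\varrho/\varrho)^\sigma D^{n+2}\varphi_{\tilde L}(\tilde b(y))$, which is at most $\frac12\varphi_{\tilde L}(\tilde b(y))$.

(c) For $a\ge\inf b$, (2.3) gives
$$c\,k^{\beta-(1-\vartheta)\beta_2}\le\frac{\varphi_{k\Lambda}(k^\vartheta a)}{\varphi_L(a)}\le Ck^\beta .$$
Put $\tilde r=r_{k\Lambda}(k^\vartheta a,\tilde\tau)$. Up to factors depending on $A$,
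$$\Big(\frac{\tilde r}{r(a)}\Big)^\sigma=k^{\beta-1+O(1-\vartheta)},\qquad\frac{k^\vartheta a\,\tilde r^N}{a\,r(a)^N}=k^{1-(1-\beta)N/\sigma+O(1-\vartheta)} .$$
By (2.1) the first exponent is negative and the second is positive when $\vartheta$ is close to $1$. For such $\vartheta$ and large $k$, part (b) applies with $D=CAk^{(1-\vartheta)\beta_2}$. Moreover, for $a\ge b(y)$,
$$A\nu(B_{\tilde r}(y))\le A^2a\,r(a)^N\le k^\vartheta a\,\tilde r^N.\qquad∎$$

In the next lemma $\varphi$ is a general function, and radii and weights are defined with $\varphi$ in place of $\varphi_\Lambda$.

**Lemma 2.5.** *Suppose $N/n<\beta_0\le a\varphi'(a)/\varphi(a)\le\beta_2$. Let $F\ge0$ satisfy $0<\int F(1+|z|)^{-n}dz<\infty$. Then the equation*
$$(\Gamma_{r(b(y))}*F)(y)=\varphi(b(y))$$
*defines a $C$-weight $b$. If $(\Gamma_{r(a)}*F)(y)\ge\delta\varphi(a)$, then $b(y)\ge c(\delta)a$. The constants also depend on $\beta_0$.*

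*Proof.* Consider
$$X(y,a):=\frac{(\Gamma_{r(a)}*F)(y)}{\varphi(a)}=c_{N,\sigma}\tau\int\frac{F(z)\,dz}{a\,(r(a)+|y-z|)^n}.$$
Since $\beta_0>N/n$, the function $a\,r(a)^n$ grows like a positive power of $a$. So does $a(r(a)+d)^n$, uniformly in $d\ge0$. Thus $-C\le\partial\log X/\partial\log a\le-c$, while $|\nabla_y\log X|\le n/r(a)$. This gives the existence of $b$, the gradient bound, and the last assertion.

Let $d=|y-z|$ and $\bar\varrho=\max\{\varrho(y),\varrho(z)\}$. Comparing the integrands of $X(y,b(y))=1$ and $X(z,b(z))=1$ gives
$$b(z)\varrho(z)^n\le b(y)(\bar\varrho+d)^n.\tag{2.7}$$
Hence $(b(z)/b(y))^c\le(1+d/\bar\varrho)^n$ whenever $b(z)\ge b(y)$. By symmetry, $\bar\varrho/\min\{\varrho(y),\varrho(z)\}\le(1+d/\bar\varrho)^C$. It follows that
$$\varrho(y)\le C\varrho(z)\big(1+d/\varrho(z)\big)^{1-c},\qquad\varrho(y)+d\asymp\varrho(z)+d.\tag{2.8}$$
Therefore
$$\int\varrho(y)^\sigma(\varrho(z)+|y-z|)^{-n}dy\le C,\qquad\int\Gamma_{\varrho(y)}(y-z)\,dy\le C.$$

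Fix $x$ and $z$. For every $y$, at least one of $\varrho(x)+|x-y|$ and $|y-z|$ is at least $\frac12(\varrho(x)+|x-z|)$. Using the second integral bound in the first case and the first bound in the second case, we get
$$\int\Gamma_{\varrho(x)}(x-y)\,\Gamma_{\varrho(y)}(y-z)\,dy\le C\,\Gamma_{\varrho(x)}(x-z).$$
Integration against $F(z)\,dz$ gives the second condition in (1.7). ∎

### 2.4. Energy Estimates

In this subsection the solution is normalized, and $I=(t_1,t_2)$ has regular endpoints. For $k\ge1$ put
$$\mathcal T:=\int_I\int\frac{f_+^{p-1}}{(1+|y|)^n}\,dy\,dt,\qquad\mathcal M(k,\rho,I):=\sup_{t\in\bar I}\int_{B_\rho\cap\{f>2k\}}v\,dx+\sup_{h\ge k}\mathcal D_h(B_\rho,I).$$

**Lemma 2.6.** *Let $\frac12\le\rho'<\rho\le1$. Let $\chi:\bar I\to[0,1]$ be Lipschitz, non-decreasing, and equal to $1$ on a final subinterval $I'$. Then*
$$\begin{aligned}\mathcal M(k,\rho',I')\le{}&C\chi(t_1)\int_{B_\rho}v_+(x,t_1)\,dx+C\mu(B_\rho\times I)\\&+\frac C{(\rho-\rho')^n}\Big[\iint_{(B_\rho\times I)\cap\{f>k\}}(\chi'v+f^{p_\varepsilon})+\mathcal T\sup_I|B_\rho\cap\{f>k\}|\Big].\end{aligned}$$

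*Proof.* Take $\psi=\chi\zeta^p$, where $\zeta$ is a cutoff function between $B_{\rho'}$ and $B_{(\rho+\rho')/2}$. For $h\ge k$ take $g=g_0+g_1$ with
$$g_0=1-\big(k/\max\{f,k\}\big)^\varepsilon,\qquad g_1=\min\{1,(f/h-1)_+\}.$$
Then $G=\int_0^fg\,dm$ vanishes for $f\le k$. It satisfies $G\le2v_+$ everywhere and $G\ge cv$ for $f>2k$.

Replacing $f$ by $F=(f-k)_+$ does not increase the integrand of $\mathcal E$. Write $\Delta F=F(x)-F(y)>0$, and similarly for other functions. For $x,y\in B_\rho$ and $\bar\zeta=\max\{\zeta(x),\zeta(y)\}$,
$$\Delta(g\zeta^p)\ge\bar\zeta^p\Delta g-C\bar\zeta^{p-1}|\Delta\zeta|,\qquad\Delta g_0\ge\varepsilon f(x)^{-1-\varepsilon}\Delta F.$$
Young's inequality gives
$$(\Delta F)^{p-1}\Delta(g\zeta^p)\ge\bar\zeta^p(\Delta F)^{p-1}\Delta g_1-Cf(x)^{p_\varepsilon}|\Delta\zeta|^p.$$
The first term on the right yields $\mathcal D_h$.

A pair with one point outside $B_\rho$ contributes negatively only when that point has the larger value of $F$. Such pairs give the term containing $\mathcal T$. ∎

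The second estimate uses decreasing test functions. For $0<h_0\le1\le k\le\infty$ let
$$g(f)=\big[1+(1+f_+/h_0)^{-\varepsilon}\big]\min\{1,(2-f/k)_+\},\qquad G=\int_0^fg\,dm.$$
For $f\ge0$ we have $\min\{v,m(k)\}\le G\le C\min\{v,m(k)\}$. Put $\varkappa=p/(1-\beta_1)$.

**Lemma 2.7.** *Let $\rho\ge8$. Suppose that $f\ge0$ in $B_{2\rho}\times I$ and that $\int_{|y|>2\rho}f_-^{p-1}|y|^{-n}dy\le\eta_0$ for a.e. $t\in I$. Let $0\le\zeta\le1$ be Lipschitz, supported in $B_\rho$, and equal to $1$ on a ball $B$. Then*
$$\begin{aligned}&\int G\zeta^\varkappa\,dx\Big|_{t_1}+\inf g\int_{\mathbb R^N\times I}\zeta^\varkappa d\mu+c\sup_{h_0\le h\le k/2}\Big(\frac{h_0}h\Big)^\varepsilon\mathcal D_h(B,I)\\&\quad\le\int G\zeta^\varkappa\,dx\Big|_{t_2}+\frac{C\|\nabla\zeta\|_\infty^\sigma}{h_0^{\varepsilon(p-1)}}\int_I\int_{\{f<2k\}}(h_0+f_+)^{p_\varepsilon}\zeta^{\varkappa-p}+C\eta_0\rho^N|I|.\end{aligned}$$

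*Proof.* Use (2.2) with $-g$ and $\psi=\zeta^\varkappa$. For $f(x)>f(y)$ the integrand of $\mathcal E$ equals
$$K(\Delta f)^{p-1}\big[(g(y)-g(x))\psi(y)-g(x)(\psi(x)-\psi(y))\big],$$
where $g(x)$ stands for $g(f(x))$. The first term is non-negative, and half of it yields the term with $\mathcal D_h$. The second term matters only if $\zeta(y)<\zeta(x)$.

Suppose $\zeta(y)\ge\zeta(x)/2$. Then $f(y)\ge0$, and
$$g(y)-g(x)\ge c\,g(x)\,\Delta f/\omega,\qquad\omega:=h_0^{-\varepsilon}(h_0+f(x))^{1+\varepsilon}.$$
By Young's inequality the second term is absorbed by the other half of the first, up to the error $Cg(x)\omega^{p-1}\zeta(x)^{\varkappa-p}|\Delta\zeta|^p$.

Suppose $\zeta(y)<\zeta(x)/2$. Then $\zeta(x)\le2|\Delta\zeta|$, so the second term is at most the same error plus $Cf_-(y)^{p-1}\psi(x)$.

Finally, $\int|\Delta\zeta|^p|x-y|^{-n}dy\le C\|\nabla\zeta\|_\infty^\sigma$. ∎

### 2.5. De Giorgi Type Lemmas

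**Lemma 2.8.** *In normalized variables, assume*
$$|I|\le1,\qquad\int_{B_1}v_+(x,t_1)\,dx\le1,\qquad\mathcal T\le1,\qquad\mu(B_1\times I)\le\eta\le1.$$

(a) *We have $\iint_{B_{1/2}\times I}f_+^{p-1}\le C|I|^c$.*

(b) *For every $\kappa>0$ there is $C_*$, depending on the data, $\kappa$ and a lower bound for $|I|$, such that*
$$\int_{B_{1/2}}(v(x,t_2)-A)_+\,dx\le C_*(A^{-\kappa}+\eta)\qquad\text{for }A\ge C_*.$$

*Proof.* (a) Let $E(\rho)=1+\iint_{B_\rho\times I}f_+^{p_\varepsilon}$, which is finite, and $\mathcal M=1+\mathcal M(1,\rho',I)$. Lemma 2.6 with $\chi\equiv1$ gives $\mathcal M\le C(\rho-\rho')^{-n}E(\rho)$.

For $h\ge2$ we have $\sup_I|B_{\rho'}\cap\{f>h\}|\le\mathcal M/m(h)$. Hence (2.5) and $\mathcal T\le1$ give
$$h^{p-1}|(B_{\rho'}\times I)\cap\{f>2h\}|\le C\min\big\{1,\ \mathcal M^{n/N}m(h)^{-\sigma/N}\big\}.$$
Multiply by $h^{\varepsilon(p-1)}\le m(h)^{\varepsilon\beta_2}$ and sum over dyadic $h$. This yields
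$$E(\rho')\le C\mathcal M^{\varepsilon\beta_2n/\sigma}\le C\mathcal M^{1/2}.$$
Young's inequality and the iteration lemma give $E(3/4)\le C$, and therefore $\mathcal M(1,5/8,I)\le C$. Hölder's inequality now proves (a).

(b) Fix $J\in\mathbb N$ and a large $k$. For $0\le j\le J$, let the radii $\rho_j$ decrease from $5/8$ to $1/2$ in equal steps. Let the intervals $I_j$ shrink in equal steps from $I$ to its second half. Put $\mathcal M_j=\mathcal M(4^jk,\rho_j,I_j)$, so that $\mathcal M_j\le C$.

On $\{2h<f\le4h\}$ we have $v+f^{p_\varepsilon}\le Ch^{p-1}m(h)^\alpha$, where $\alpha=\max\{1-\beta_1,\varepsilon\beta_2\}<\sigma/N$. By (2.5),
$$\iint_{(B_{\rho_j}\times I_j)\cap\{f>4^{j+1}k\}}(v+f^{p_\varepsilon})+\sup_{I_j}|B_{\rho_j}\cap\{f>4^{j+1}k\}|\le C\,m(k)^{-c}\mathcal M_j.$$
Lemma 2.6, with $\chi$ vanishing at the start of $I_j$, gives $\mathcal M_{j+1}\le C_*(m(k)^{-c}\mathcal M_j+\eta)$. Iterate $J$ times, take $A=m(2\cdot4^Jk)$, and choose $J\ge\kappa/c$. ∎

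**Lemma 2.9.** *There are $\delta_0,S_0>0$ with the following property. Let $t_1<t_2<t_3\le t_1+\delta_0ar^\sigma/\varphi_L(a)$. Suppose that*
$$w(z,t)\ge L-a\Big(1+\frac{|z-y|}r\Big)^\gamma\ \text{ in }\mathbb R^N\times(t_1,t_3),\qquad\int_{t_1}^{t_2}\!\!\int\frac{(u-L^{1/q})_+^{p-1}}{(r+|z-y|)^n}\,dz\,dt\ge S_0a.$$
*Then $w\ge L+a$ in $B_r(y)\times(t_2,t_3)$.*

*Proof.* Normalize at $(L,a,r,y)$. By (2.3), $f_-^{p-1}\le C(1+|x|)^{\gamma\beta_2}$, and $\gamma\beta_2<\sigma$.

Let $f_0$ be the value of $f$ that corresponds to $u=0$. On $[\max\{f_0,-C\},C]$ the function $m$ and its inverse are Hölder continuous, with constants depending only on the data. Indeed, $m'\asymp1$ if $|f_0|$ is large, and otherwise $m$ is a shifted power. Extend $m$ by a constant below $f_0$ and put $\Phi(f)=f+m(f)$. Then $\Phi(f)\ge-C_1$ in $B_2\times(t_1,t_3)$.

Let $S(t)=\int(f-3)_+^{p-1}(2+|y|)^{-n}dy$, so that $\int_{t_1}^{t_2}S\ge cS_0-C$. Let $c_*>0$ be a small constant, fixed below. If $S_0$ is large, there is a Lipschitz function $\ell$ with $0\le\ell'\le c_*S$, $\ell=-C_1$ near $t_1$, and $\ell=3$ on $[t_2,t_3]$. Put
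$$k_j=\Phi^{-1}(\ell-1+2^{-j}),\quad z_j=(k_j-f)_+,\quad\rho_j=1+2^{-j},\quad E_j=(B_{\rho_j}\times(t_1,t_3))\cap\{z_j>0\}.$$
Then $k_j\le3$ and $k_j-k_{j+1}\ge d_j:=C^{-j-1}$.

Test with $-z_j\zeta^p$, where $\zeta$ is a cutoff function between $B_{\rho_{j+1}}$ and $B_{(\rho_j+\rho_{j+1})/2}$. The primitive $G_j=\int_f^\infty(k_j-\xi)_+\,dm(\xi)$ vanishes in $B_2$ near $t_1$, and $G_j\ge cz_j^C$ there for all times. The motion of the level contributes
$$k_j'\,(m(k_j)-m(f))_+\le Ck_j'\,m'(k_j)\,z_j\le Cc_*S\,z_j.$$

For $f(x)<f(y)$, the integrand of $\mathcal E$, divided by $K$, is at least
$$\tfrac12(f(y)-k_j)_+^{p-1}z_j(x)\zeta^p(x)+\theta\,(\Delta z_j)^{p-1}\Delta(z_j\zeta^p),$$
where $\theta=\frac12$ if $z_j(y)=0$ and $\theta=1$ otherwise. The first term integrates to at least $c\iint Sz_j\zeta^p$. It absorbs the contribution of the moving level once $c_*$ is small. Treat the second term by Young's inequality inside $B_{\rho_j}$, and by the bound on $f_-$ outside. We obtain
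$$\sup_t\int_{B_{\rho_{j+1}}}G_j\,dx+\int_{t_1}^{t_3}\!\!\iint_{B_{\rho_{j+1}}\times B_{\rho_{j+1}}}\frac{|\Delta z_j|^p}{|x-y|^n}\le C^{j+1}|E_j|.$$

Hence $\sup_t|B_{\rho_{j+1}}\cap\{z_j>d_j/2\}|\le V:=C^{j+1}|E_j|$. Since $z_j>d_j$ on $E_{j+1}$, Lemma 2.3(b) gives
$$|E_{j+1}|\le C^{j+1}|E_j|^{1+\sigma/N}.$$
This inequality is trivial when $V$ is not small. As $|E_0|\le C\delta_0$, we get $|E_j|\to0$ for small $\delta_0$. Thus $f\ge\Phi^{-1}(2)=1$ in $B_1\times(t_2,t_3)$. ∎

**Corollary 2.10.** *For every $c_0>0$ there is $c_1>0$ with the following property. Let $r=r_L(a,\tau)$. Suppose that for a.e. $t\in(t_1,0)$*
$$\big(\Gamma_r*(u-L^{1/q})_+^{p-1}\big)(y,t)\ge c_0\varphi_L(a),\qquad w(z,t)\ge L-c_1a(1+|z-y|/r)^\gamma.$$
*Then $w\ge L+c_1a$ in $B_r(y)\times(t_1+\tau/8,0)$.*

*Proof.* On a time interval of length $\delta\tau$, the integral in Lemma 2.9 is at least $S_0c_1a$, where $c_1=c\,c_0\delta/S_0$. The admissible duration for the density $c_1a$ is at least $\delta_0c_1^{1-\beta_1}\tau$. This exceeds $2\delta\tau$ when $\delta\le1/8$ is small. Apply Lemma 2.9 to all pairs of consecutive intervals of length $\delta\tau$. ∎

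## 3. Expansion of Positivity

From now on $z_0=(0,0)$, and $\nu(E)=\mu(E\times[-2\tau,-\tau))$.

### 3.1. Propagation of Mass

The first lemma shows that a fixed amount of mass comes down to bounded densities, however large and concentrated $\mu$ may be.

**Lemma 3.1.** *There are constants $\rho\ge8$ and $a_0,M_0,\eta_0,c>0$ with the following property. Let the normalized solution satisfy the hypotheses of Lemma 2.7 on $(-3,0)$, and let $\mu(B_1\times[-2,-1])>M_0$. Then*
$$\int_{B_\rho}\min\{v,a_0\}\,dx\ge c\qquad\text{for all regular }t\in(-3/4,0).$$

*Proof.* We fix $a_0$ first, then $\rho$, and then $\eta_0\le\rho^{-N}$. Let $a_j=2^ja_0$ and $m(k_j)=a_j$. Let $G_j$ be the primitive of Lemma 2.7 for $h_0=1$ and $k=k_j$.

*Step 1. For large $a_0$: if $t_*$ is regular and $\int_{B_4}G_0\le1$ on $(t_*,t_*+\frac18)$, then $\int_{B_2}v(x,t_*)\,dx\le2$.*

Fix $\kappa$ with $1-\beta_1<\kappa<\sigma/N$. Put
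$$\delta_j=\frac{a_j^{1-\kappa}}{\varphi(a_j)},\qquad I_j=(t_*,t_*+\delta_j),\qquad\rho_j=2+\frac2{j+1},\qquad y_j=\sup_{I_j}\int_{B_{\rho_j}}G_j\,dx.$$
The numbers $\delta_j$ decrease geometrically, and $\delta_0\le\frac18$ for large $a_0$. Let $B'$ be the ball of radius $(\rho_j+\rho_{j+1})/2$.

Assume $y_j\le2$. On $B_{\rho_j}\cap\{f<2k_{j+1}\}$ we have
$$(1+f)^{p_\varepsilon}\le Ck_j^{\varepsilon(p-1)}\varphi(a_j)a_j^{-\beta_1}(1+G_j).$$
Consider Lemma 2.7 for $G_j$ or $G_{j+1}$ on a subinterval of $I_j$, with a cutoff function supported in $B_{\rho_j}$ and $|\nabla\zeta|\le C(j+1)^2$. Its last two terms are at most
$$C(j+1)^{2\sigma}k_j^{\varepsilon(p-1)}a_j^{1-\kappa-\beta_1}\le Ca_j^{-c}.$$

First apply the lemma to $G_j$, with $\zeta=1$ on $B'$ and $h=k_j/2$. Together with (2.5), where $V=C/a_j$, it gives
$$\varphi(a_j)\int_{I_j}|B'\cap\{f>k_j\}|\,dt\le Ck_j^\varepsilon a_j^{-\sigma/N}.$$
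So there is a regular time $t'\in I_j\setminus I_{j+1}$ at which
$$a_j|B'\cap\{f>k_j\}|\le Ck_j^\varepsilon a_j^{\kappa-\sigma/N}\le Ca_j^{-c}.$$
Since $G_{j+1}\le G_j+Ca_j\mathbf 1_{\{f>k_j\}}$, we get $\int_{B'}G_{j+1}\le y_j+Ca_j^{-c}$ at time $t'$.

Now apply the lemma to $G_{j+1}$ with $t_2=t'$ and a cutoff function between $B_{\rho_{j+1}}$ and $B'$. This gives $y_{j+1}\le y_j+Ca_j^{-c}$. For large $a_0$ the errors sum to at most $1$, so $y_j\le2$ for all $j$. The claim follows because $t_*$ is a Lebesgue point.

*Step 2. If $\int_{B_2}v\le2$ on an interval $J\supset[-2,-1]$ with regular endpoints and $|J|\le3$, then $\mu(B_1\times J)\le C$.*

Let $E(\rho')=\iint_{B_{\rho'}\times J}(1+f)^{p_\varepsilon}$. Use Lemma 2.7 with $h_0=1$ and $k=\infty$, so that $\inf g=1$. For $1\le\rho'<\rho''\le2$,
$$\mu(B_{\rho'}\times J)+\sup_{h\ge1}h^{-\varepsilon}\mathcal D_h(B_{\rho'},J)\le C(\rho''-\rho')^{-\sigma}E(\rho'').$$
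Apply (2.5) with $V=2/m(h)$ and sum over dyadic $h\ge h_1$. Since $h^{\varepsilon p}m(h)^{-\sigma/N}\le h^{-c}$, for every large $h_1$ we obtain
$$E(\rho')\le Ch_1^{p_\varepsilon}+Ch_1^{-c}(\rho''-\rho')^{-\sigma}E(\rho'').$$
Choose $h_1$ so that the last coefficient is at most $\frac12$. The iteration lemma gives $E(3/2)\le C$, and the claim follows.

*Step 3.* Use Lemma 2.7 with $k=k_0$, $m(h_0)=\rho^{-N}$, and a cutoff function between $B_{\rho/2}$ and $B_\rho$. Let $Y(t)=\int G\zeta^\varkappa dx$.

On $B_\rho\cap\{f<2k_0\}$ we have $(h_0+f)^{p_\varepsilon}\le C(\rho^{-N}+G)^{\beta_1}$. Also $\varkappa-p=\varkappa\beta_1$ and $h_0^{1-p}\le\rho^{N\beta_2}$. By Hölder's inequality, for regular $-3<t<t_2<0$,
$$Y(t)\le Y(t_2)+C\rho^{-\sigma+N(1-\beta_1)+\varepsilon N\beta_2}\Big(1+\sup_{(-3,t_2)}Y\Big)+C\eta_0\rho^N.$$
The exponent of $\rho$ is negative by (2.1). Take $\rho$ large and then $\eta_0$ small.

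Suppose the conclusion of the lemma fails, with a small constant $c$, at a regular time $t_2\in(-3/4,0)$. Then $\sup_{(-3,t_2)}Y$ is so small that $\int_{B_4}G_0\le1$ on $(-3,t_2)$. Steps 1 and 2 give $\mu(B_1\times[-2,-1])\le C$. This is a contradiction if $M_0=C$. ∎

### 3.2. Expansion of Positivity

**Proposition 3.2.** *There is $\eta_1>0$ with the following property. Let $r=r_L(a,\tau)$ and $\nu(B_r(y))>ar^N$. Suppose that*
$$w(z,t)\ge L-\eta_1a(1+|z-y|/r)^\gamma\qquad\text{in }\mathbb R^N\times(-3\tau,0).$$
*Then $w\ge L+ca$ in $B_r(y)\times(-\tau/2,0)$.*

*Proof.* By Lemma 2.3(a) we can fix $a'=ca$ with the following property. Whenever $L'\ge0$, $L-a'\le L'\le L$ and $r'=r_{L'}(a',\tau)$, some ball $B_{r'}(y')$ with $y'\in B_r(y)$ has $\nu$-mass greater than $M_0a'r'^N$. Note that $r'\asymp r$.

Take $L'=(L-C\eta_1a)_+$, with $C$ so large that $w\ge L'$ in $B_{2\rho r'}(y')\times(-3\tau,0)$. For small $\eta_1$, (2.3) shows that Lemma 3.1 applies after normalizing at $(L',a',r',y')$.

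Hence, for a.e. $t\in(-3\tau/4,0)$, we have $w\ge L'+ca$ on a subset of $B_{Cr}(y)$ of measure at least $cr^N$. For small $\eta_1$ this level is at least $L+ca/2$. Corollary 2.10 completes the proof. ∎

### 3.3. The Cascade of Jumps

A *floor* for $(L,\tau)$ is either a positive constant or a function
$$\Xi(y)=a\big(1+|y|/r_L(a,\tau)\big)^\gamma.$$
In the second case (2.4) gives $r(\Xi(y))\le r(a)+|y|$. Therefore, in both cases,
$$|\nabla\log\Xi|\le\frac\gamma{r(\Xi)},\qquad\Xi(z)\le\big(a'\Xi(y)\big)^{1/2}\Big(1+\frac{|z-y|}{r(a')}\Big)^\gamma\quad\text{for }a'\ge\Xi(y).\tag{3.1}$$

**Lemma 3.3.** *Assume that $p<2$ or that $L=0$. Let $\Xi$ be a floor with $w\ge L-\Xi$ in $\mathbb R^N\times(-3\tau,0)$. Let $H$ be the maximal function of $\nu$ for $(L,\tau)$. Put $A_0=2+2\eta_1^{-2}$, $\hat H=\max\{H,A_0\Xi\}$ and $R=r(\hat H)$. Then the equation*
$$b=\hat H+\mathcal K\varphi_L(b),\qquad\mathcal KF(y):=\tau\int\frac{F(z)\,dz}{(R(y)+|y-z|)^n},\tag{3.2}$$
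*has a solution $b$ which is a $C$-weight. There is a constant $A_1$ such that*
$$w\ge L+c\,b(y)\ \text{ in }B_{R(y)}(y)\times(-\tau/4,0)\qquad\text{whenever }b(y)\ge A_1\Xi(y).\tag{3.3}$$

*Proof.* Write $\varphi=\varphi_L$. Under our assumption $a\varphi'/\varphi\le\beta'<1$, where $\beta'=\beta_2$ if $p<2$ and $\beta'=\beta$ otherwise. So $r(a)$ decreases like a power of $a$, and by (2.4) the mass $a\,r(a)^N$ is a decreasing function of the radius.

It follows that $r(H(y))$, the infimum of the radii at which $\nu(B_r(y))$ exceeds this mass, is $1$-Lipschitz. By (3.1), so is $r(A_0\Xi)$. Thus $R$ is $1$-Lipschitz and $|\nabla\log\hat H|\le C/R$. Since $\tau R^{-\sigma}=\hat H/\varphi(\hat H)$, (3.1) also gives
$$\mathcal K\varphi(A_0\Xi)\le C\hat H.\tag{3.4}$$

*Step 1: construction of $b$.* The function $H$ is bounded because $\nu$ is finite. By (3.4) and $\beta'<1$, a large multiple of $\Xi$ is a supersolution of (3.2). Monotone iteration starting from $\hat H$ therefore gives a solution $b$ with $b/\hat H$ bounded.

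The kernel of $\mathcal K$ satisfies $|\nabla_y\log(\cdot)|\le C/R$. Hence $|\nabla\log b|\le C/R\le C/\varrho$, where $\varrho=r(b)\le R$. Splitting at the distance $cR(y)$ and using (2.6), we find
$$\Gamma_\varrho*\varphi(b)\le C\varphi(b)+C\varrho^\sigma\tau^{-1}\mathcal K\varphi(b)\le C\varphi(b).$$
So $b$ is a $C$-weight.

*Step 2: positivity where $H\ge A_0\Xi$.* At such a point $y$ there is $a\in[H(y)/2,H(y)]$ with $\nu(B_{r(a)}(y))>a\,r(a)^N$. By (3.1) and Proposition 3.2,
$$w\ge L+cH(y)\qquad\text{in }B_{R(y)}(y)\times(-\tau/2,0).\tag{3.5}$$
Put $F=(u-L^{1/q})_+^{p-1}$. Then
$$\varphi(\hat H)\le CF+\varphi(A_0\Xi)\qquad\text{a.e. in }\mathbb R^N\times(-\tau/2,0).\tag{3.6}$$

*Step 3: self-improvement.* Fix $j_0\ge2$ with $2^{1-j_0}\le\delta_0$, where $\delta_0$ is the constant of Lemma 2.9. Fix $t_*\in[-\tau/2,-2^{1-j_0}\tau]$. For $j\ge j_0$ and $0<\epsilon\le1$ let
$$I_j=t_*+\tau(2^{-j},2^{1-j}),\qquad\epsilon_j=2^{-j/(1-\beta')}\epsilon.$$
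Consider the statement

$(\mathcal C_\epsilon)$: for all $j\ge j_0$ and all $y$ with $\epsilon_jb(y)\ge\hat H(y)$, we have $w\ge L+\epsilon_jb(y)$ in $B_{R(y)}(y)\times I_j$.

It holds vacuously for small $\epsilon$, because $b/\hat H$ is bounded. Assume $(\mathcal C_\epsilon)$. Together with (3.6) it gives
$$\epsilon_{j+1}^{\beta'}\varphi(b)\le\varphi(\epsilon_{j+1}b)\le CF+\varphi(A_0\Xi)\qquad\text{in }\mathbb R^N\times I_{j+1}.$$
Let $y$ satisfy $a:=2\epsilon_jb(y)\ge\hat H(y)$. By (3.2) and (3.4),
$$\int_{I_{j+1}}\int\frac{F\,dz\,dt}{(R(y)+|y-z|)^n}\ge c\,2^{-j}\epsilon_j^{\beta'}b(y)-C\hat H(y)\ge\big(c\,\epsilon^{\beta'-1}-C\big)a.$$
This is at least $S_0a$ if $\epsilon\le\epsilon_*$, where $\epsilon_*$ depends only on the data. The other hypotheses of Lemma 2.9 follow from (3.1) and from $aR(y)^\sigma/\varphi(a)\ge\tau$. That lemma gives $(\mathcal C_{2\epsilon})$. By repeated doubling, $(\mathcal C_{\epsilon_*})$ holds.

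Taking $j=j_0$ and varying $t_*$, we obtain (3.3) at every point where $b\ge C_2\hat H$, for a suitable constant $C_2$. If instead $C_2A_0\Xi(y)\le b(y)<C_2\hat H(y)$, then $\hat H(y)=H(y)$, and (3.5) applies. ∎

## 4. Proof of Proposition 1.5

We first treat one time layer.

**Lemma 4.1.** *Let $L\ge0$ and $\Xi(y)=a(1+|y|/r_L(a,\tau))^\gamma$. Suppose $w\ge L-\Xi$ in $\mathbb R^N\times(-3\tau,0)$. Then there is a $C$-weight $b$ for $(L,\tau)$ that dominates $\nu/C$ and has the following property. If $b(0)\ge A_*a$, then*
$$w\ge L+c\,b(0)\quad\text{in }B_{cr}\times(-\tau/8,0),\qquad r=r_L(b(0),\tau).$$
*The constant $A_*$ depends only on the data.*

*Proof.* If $p<2$, this is Lemma 3.3. Let $p\ge2$. Then $q>1$ and $\varphi_L\le\varphi_0$, and $\varphi_L\asymp\varphi_0$ on $[cL,\infty)$. If $a\ge L$, apply Lemma 3.3 at level $0$ with the constant floor $a$.

Assume now $a<L$. Let $b_1\ge L$ be the weight given by Lemma 3.3 at level $0$ with the constant floor $L$. Put
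$$F(z)=\operatorname*{ess\,inf}_{-\tau/4<t<0}(u(z,t)-L^{1/q})_+^{p-1}.$$
By (3.3) there is a constant $A_2$ such that
$$F\ge c\,\varphi_L(b_1)\qquad\text{a.e. on }\{b_1\ge A_2L\}.\tag{4.1}$$
Let $\tilde\varphi(a')=\varphi_L(L)(a'/L)^{p-1}$, with associated radius $\tilde r$. Then $\tilde\varphi\asymp\varphi_L$ on $(0,CL]$. Let $b_2$ be the weight given by Lemma 2.5 for $\tilde\varphi$ and the function $F+\tilde\varphi(\Xi)$. Since $\Xi$ is radially increasing, $b_2\ge c\,\Xi$. We take
$$b=b_1\min\{b_2/L,1\}.$$

The function $r_0(b_1)$ is $C$-Lipschitz, and $r_0$ is decreasing. So there is $A_3$ such that $b_1(y)\ge A_3L$ forces $b_1\ge A_2L$ on $B_{c\,r_0(L)}(y)$. By (4.1) and Lemma 2.5, we then have $b_2(y)\ge c_2L$ for some $c_2\in(0,1)$. Consequently
$$b\asymp b_2\ \text{ and }\ b_1\asymp L\quad\text{on }\{b_2<c_2L\},\qquad b\asymp b_1\quad\text{on }\{b_2\ge c_2L\}.$$

*$b$ is a $C$-weight.* We have $r_L(b)\le Cr_0(b_1)$ everywhere. Where $b_2\le L$ we also have $r_L(b)\le C\tilde r(b_2)$. This gives the gradient bound. By (4.1),
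$$\varphi_L(b)\le C\big(\tilde\varphi(b_2)+F\big),\qquad\varphi_L(b)\le\varphi_0(b_1).$$
The first inequality gives the convolution bound on $\{b_2<c_2L\}$, and the second gives it on the complement.

*A constant multiple of $b$ dominates $\nu$.* Suppose $\nu(B_{r_L(a')}(y))>a'r_L(a')^N$. We show that $a'\le Cb(y)$.

- If $a'\ge A_4L$ with $A_4$ large, then $r_L(a')\asymp r_0(a')$. By (2.4) and the monotonicity of $r_0$, we get $b_1(y)\ge ca'\ge A_3L$. Hence $b(y)\ge ca'$.
- If $A_0\Xi(y)\le a'\le A_4L$, Proposition 3.2 gives $F\ge c\varphi_L(a')$ on $B_{r_L(a')}(y)$. Hence $b(y)\ge\min\{b_2(y),L\}\ge ca'$.
- If $a'\le\min\{A_0\Xi(y),A_4L\}$, use $b_2\ge c\,\Xi$.

Multiplying $b$ by a constant affects only the constants in the statement.

*Positivity.* If $b_1(0)\ge A_3L$, then $b(0)\asymp b_1(0)$, and we use (3.3). Otherwise $a':=\min\{b_2(0),L\}\asymp b(0)$, and
$$\big(\Gamma_{\tilde r(a')}*(F+\tilde\varphi(\Xi))\big)(0)\ge\tilde\varphi(a').$$
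By (3.1), the term $\tilde\varphi(\Xi)$ contributes at most $C\tilde\varphi((aa')^{1/2})$. For large $A_*$ this is at most $\frac12\tilde\varphi(a')$. Corollary 2.10 with $t_1=-\tau/4$ finishes the proof. ∎

*Proof of Proposition 1.5.* Let $w_*=u_*(z_0)^q<\infty$. Split the series (1.9) according to the residue of $j$ modulo $5$. Each part runs over times $\tau_i=32^{-i}\tau_0$. We choose $\tau_0$ so large that all earlier layers carry no mass. Let $\nu_i$ be the measure of the layer with time $\tau_i$.

We construct $L_i\ge0$ and $a_i>0$ such that
$$w(y,t)\ge L_i-a_i\Big(\frac{|y|}{r_{L_i}(a_i,\tau_i)}\Big)^\gamma\qquad\text{in }\mathbb R^N\times(-3\tau_i,0).\tag{4.2}$$
This implies $L_i\le w_*$. We start with $L_0=0$ and an arbitrary $a_0>0$. Given (4.2), let $b$ be the weight from Lemma 4.1 and put $a_i^*=\max\{b(0),a_i\}$. By (2.4), the function $a\,r_L(a,\tau)^{-\gamma}$ has logarithmic derivative in $[\frac12,\frac32]$ with respect to $a$.

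*Case 1: $b(0)<A_*a_i$.* Put $L_{i+1}=L_i$ and $a_{i+1}=\omega a_i$, where $\omega=32^{-\gamma/(2\sigma)}<1$. The coefficient of $|y|^\gamma$ in (4.2) does not decrease, so (4.2) holds for $i+1$.

*Case 2: $b(0)\ge A_*a_i$.* Put $L_{i+1}=L_i+ca_i^*$ and $r=r_{L_i}(a_i^*,\tau_i)$. For $t\in(-\tau_i/8,0)$, Lemma 4.1 gives $w\ge L_{i+1}$ in $B_{cr}$. Outside this ball, (4.2) gives $w\ge L_{i+1}-Ca_i^*(|y|/r)^\gamma$. Since $\varphi_{L_{i+1}}\asymp\varphi_{L_i}$ on $[a_i^*,\infty)$, (4.2) holds for $i+1$ with $a_{i+1}=C'a_i^*$ and $C'$ large.

In both cases $L_i+a_i^*\le C(w_*+a_0)$. Apply Lemma 2.4(c) to the weight $\max\{b,a_i^*\}$, with the background $L_i+a_i^*$. For $\Lambda\ge C(w_*+a_0)$ it gives
$$\Pi_\Lambda(\nu_i,\tau_i;0)\le\Lambda^\vartheta\,\frac{a_i^*}{(L_i+a_i^*)^\vartheta}.$$

We now sum these fractions. Those of Case 2 add up to at most
$$C\sum_i(L_{i+1}-L_i)L_{i+1}^{-\vartheta}\le Cw_*^{1-\vartheta}.$$
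A run of steps of Case 1 that follows a step of Case 2 is a geometric series, bounded by a multiple of the fraction of that step. An initial run contributes at most $Ca_0^{1-\vartheta}$. Therefore
$$\mathbf P_\Lambda(z_0)\le C\Lambda^\vartheta(w_*+a_0)^{1-\vartheta}.$$
The right-hand side is at most $\Lambda$ once $\Lambda\ge C(w_*+a_0)$. Since $a_0$ is arbitrary, the proposition follows. ∎

## 5. Proof of Proposition 1.6

We use constants $\lambda,A>1$ and $\delta,\eta\in(0,\frac14)$. They are chosen in the order $\lambda$, then $A$ and $\delta$, then $\eta$. Let $T_i=\delta^iT_0$. We choose $T_0$ so that $u=0$ near the time $-T_0$ and all the times $-T_i$ are regular. Put
$$J_i=(-T_i,-T_{i+1}),\qquad\nu_i=\mu(\cdot\times J_i).$$

**Step 1. Weights for the measure.** Choose $2$-weights for $(\Lambda_0,2^{-j})$ that dominate $\mu_j$ and whose values at $0$ sum to at most $2\Lambda_0$. Each $J_i$ meets at most $C(\delta)$ dyadic layers, and each layer meets at most two of the intervals $J_i$.

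For fixed $i$, use Lemma 2.4(c) to bring the corresponding weights to the common time $\lambda T_i$ and a common background $k_1\Lambda_0$. Take their maximum, and apply Lemma 2.4(c) once more with a large $k_2$. We obtain $\Lambda=k_1k_2\Lambda_0$ and $2$-weights $\hat b_i$ for $(\Lambda,\lambda T_i)$ such that
$$\hat b_i\ \text{dominates }\nu_i/\eta,\qquad\sum_i\hat b_i(0)\le4(k_1k_2)^\vartheta\Lambda_0\le\eta\Lambda.\tag{5.1}$$
The numbers $k_1,k_2$ depend only on the data and on $\lambda,\delta,\eta$. Write $\varphi=\varphi_\Lambda$ and $r_i(a)=r_\Lambda(a,\lambda T_i)$.

We construct levels $L_i\in[\Lambda,2\Lambda]$ and $2$-weights $b_i$ for $(\Lambda,\lambda T_i)$ such that
$$\inf b_i>0,\qquad b_i\ \text{dominates }(w(\cdot,-T_i)-L_i)_+\,dy.\tag{5.2}$$
We start with $L_0=\Lambda$ and $b_0\equiv\eta\Lambda$. Assume (5.2), and put
$$\bar b_i=\max\{b_i,\hat b_i\},\qquad F=(u-L_i^{1/q})_+^{p-1}.$$
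Note that $\varphi_{L_i}\asymp\varphi$.

**Step 2. Control of the tails.** For $t\in\bar J_i$ let
$$X(t)=\sup_{y}\ \sup_{a\ge\bar b_i(y)}\ \frac1a\int_{-T_i}^t\int\frac{F(z,t')\,dz\,dt'}{(r_i(a)+|y-z|)^n}.$$
We claim that $X\le1$ if $\lambda$ is large.

First, $X$ is continuous and $X(-T_i)=0$. Indeed, by Jensen's inequality, an interval of length $h$ contributes at most
$$\frac{Ch^{1-\beta}\,\|w\|_{L^1}^\beta}{\lambda T_i\,\varphi(a)\,r_i(a)^{N\beta}}.$$
By (2.3) and (2.4), the denominator is bounded below for $a\ge\inf b_i$.

Suppose $X(t)\le1$ at a regular time $t$. For $a\ge\bar b_i(y)$, normalize at $(L_i,a,r_i(a),y)$. The interval $(-T_i,t)$ then has length at most $C/\lambda$. By (5.1) and (5.2), Lemma 2.8(a) applies and gives
$$r_i(a)^{-N}\int_{-T_i}^t\int_{B_{r_i(a)/2}(y)}F\le C\lambda^{-c}\,\lambda T_i\,\varphi(a).\tag{5.3}$$

Fix $x$ and $a\ge\bar b_i(x)$. Consider the $C$-weight $b=\max\{\bar b_i,a\}$. Its radius $\varrho$ is $C$-Lipschitz, and $\varrho(x)=r_i(a)$. If $|y-z|\le c\varrho(z)$, then
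$$\varrho(y)\asymp\varrho(z),\qquad z\in B_{\varrho(y)/2}(y),\qquad\Gamma_{\varrho(x)}(x-z)\le C\,\Gamma_{\varrho(x)}(x-y).$$
Use (5.3) at each point $y$ with the density $b(y)$. Fubini's theorem and (1.7) give
$$\int_{-T_i}^t(\Gamma_{\varrho(x)}*F)(x,t')\,dt'\le C\lambda^{-c}\,\lambda T_i\,(\Gamma_{\varrho(x)}*\varphi(b))(x)\le C\lambda^{-c}\,\lambda T_i\,\varphi(a).$$
This says that $X(t)\le C\lambda^{-c}$. Fix $\lambda$ so that $C\lambda^{-c}\le\frac12$. The claim follows by continuity.

Lemma 2.8(b) now applies on the whole interval $J_i$. For every $\kappa>0$, $A\ge C_*(\kappa)$ and $a'\ge\bar b_i(y)$,
$$\int_{B_{r_i(a')/2}(y)}(w(\cdot,-T_{i+1})-L_i-Aa')_+\le C_*(\kappa)\,(A^{-\kappa}+\eta)\,a'r_i(a')^N.\tag{5.4}$$

**Step 3. The next weight.** Let $A'=2(1+|B_1|)A$ and $\varrho=r_i(\bar b_i)$. Let $U$ be a ball $B_{c\varrho(0)}$ on which $\bar b_i\le2\bar b_i(0)$. Choose $\omega:\mathbb R^N\to[1/(2A'),1]$ with
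$$\omega(0)=\frac1{2A'},\qquad\omega=1\ \text{outside }U,\qquad|\nabla\log\omega|\le\frac{CA}{\varrho}.$$
Put
$$b_{i+1}=A'\omega\,\bar b_i,\qquad L_{i+1}=L_i+A'\bar b_i(0).$$
Then $\frac12\bar b_i\le b_{i+1}\le A'\bar b_i$. By (2.4),
$$\delta^{1/\sigma}A^{-C}\le\frac{r_{i+1}(a)}{r_i(a')}\le\delta^{1/\sigma}A^C\qquad\text{whenever }\tfrac12a'\le a\le A'a'.$$
Take $\delta=A^{-\kappa_0}$ with $\kappa_0$ large, depending only on the data. Lemma 2.4(b), with $D=A^C$, shows that $b_{i+1}$ is a $2$-weight for $(\Lambda,\lambda T_{i+1})$. Moreover, the ratio above lies in $[A^{-\kappa_1},\frac12]$, where $\kappa_1$ depends only on the data.

It remains to check domination. Let $a\ge b_{i+1}(y)$ and put $a'=\max\{\bar b_i(y),a/A'\}$. Then $\frac12a'\le a\le A'a'$. We claim that
$$Aa'\le L_{i+1}-L_i+\frac a{2|B_1|}.$$
This is clear if $a'=a/A'$. Otherwise $\omega(y)<1$, so $y\in U$ and $Aa'\le2A\bar b_i(0)\le L_{i+1}-L_i$.

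With $r=r_{i+1}(a)$, (5.4) therefore gives
$$\int_{B_r(y)}(w(\cdot,-T_{i+1})-L_{i+1})_+\le\Big[\frac12+2C_*(\kappa)(A^{-\kappa}+\eta)A^{N\kappa_1}\Big]ar^N.$$
Take $\kappa=N\kappa_1+1$, then $A$ large, then $\eta$ small. The bracket is then at most $1$, which proves (5.2) for $i+1$.

**Step 4. Conclusion.** By construction,
$$\tfrac12\bar b_i(0)\le\bar b_{i+1}(0)\le\tfrac12\bar b_i(0)+\hat b_{i+1}(0).$$
By (5.1), $\sum_i\bar b_i(0)\le4\eta\Lambda$. If also $4A'\eta\le1$, all the levels $L_i$ stay below $2\Lambda$, and the induction is complete.

Let $\rho_i=r_i(\bar b_i(0))$. Since $2^{-i}\eta\Lambda\le\bar b_i(0)\le\Lambda$ and $\delta<\frac14$, we have $\rho_i\to0$. By Step 2, the mean value of $(u-(2\Lambda)^{1/q})_+^{p-1}$ over $B_{\rho_i}\times(-T_i,-T_i/2)$ is at most $C\varphi(\bar b_i(0))$, which tends to zero. Since $\Lambda=C\Lambda_0$, this proves Proposition 1.6. ∎

## 6. Proof of Theorem 1.1 and Its Consequences

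*Proof of Theorem 1.1.* Proposition 1.5 gives $\mathbf W^\mu\le Cu_*^q$. Proposition 1.6 gives $u_*(z_0)^q\le C\Lambda_0$ for every $\Lambda_0$ admissible in (1.9). This proves (1.10).

By the strong density theorem [10], at almost every point $u$ is approximately continuous with respect to boxes with sides parallel to the axes. At such a point $u_*\le u$. Each cylinder in Proposition 1.6 fills a fixed proportion of such a box, so also $u^q\le C\Lambda_0$ there. ∎

*Proof of Corollary 1.2.* Let $\Lambda_1,\Lambda_2$ be admissible in (1.9) for $\mu^1,\mu^2$. By Lemma 2.4(c), both families of weights can be brought to a common background $\Lambda=C(\Lambda_1+\Lambda_2)$. Their values at $x_0$ then sum to at most $C\Lambda$.

In each layer, the maximum of the two weights is a $C$-weight dominating $\mu_j/2$. A second application of Lemma 2.4(c) gives $\mathbf P_{k\Lambda}\le Ck^\vartheta\Lambda\le k\Lambda$ for large $k$. Hence $\mathbf W^\mu\le C(\mathbf W^{\mu^1}+\mathbf W^{\mu^2})$, and Theorem 1.1 applies. ∎

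*Proof of Theorem 1.3.* Let $x=0$ and write $\Pi^*=\Pi^*_\Lambda(\nu,\tau;0)$. We may assume $\nu\ne0$. It suffices to prove two facts:

1. $\Pi^*\le C\Pi_\Lambda$.
2. Some $C$-weight $b$ dominating $\nu$ satisfies $b(0)\le C\Pi^*$.

Indeed, by Lemma 2.4(c) these imply that the two versions of $\mathbf W^\mu$ are comparable.

Each dyadic level set $\{h<H\le2h\}$ contributes at most $Ch$ to (1.11). Let $b\ge H$ be a $2$-weight. The set $\{H\le2b(0)\}$ therefore contributes at most $Cb(0)$. On its complement $|y|\ge c\varrho(0)$, so the integrand is at most
$$C\tau\varrho(0)^{-\sigma}\varphi_\Lambda(b(y))\,\Gamma_{\varrho(0)}(y).$$
By (1.7) this integrates to at most $Cb(0)$. This proves fact 1.

For fact 2, note that the additional assumption reads $\beta_1>N/n$. Let $b$ be the weight of Lemma 2.5 for $F=\varphi_\Lambda(H)$. Suppose $\nu(B_{r(a)}(y))>a\,r(a)^N$. By Lemma 2.3(a), $H\ge ca$ on a ball of radius $c\,r(a)$ centred in $B_{r(a)}(y)$. Hence $b(y)\ge ca$, and so $Cb$ dominates $\nu$.

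By the definition of $b$,
$$b(0)=c_{N,\sigma}\tau\int\frac{\varphi_\Lambda(H(y))}{(\varrho(0)+|y|)^n}\,dy.$$
For a small constant $c_3$, the set $\{H\le c_3b(0)\}$ contributes at most $b(0)/2$. On its complement, (2.7) and (2.8) give
$$H\,r(H)^n\le Cb(y)\varrho(y)^n\le Cb(0)(\varrho(0)+|y|)^n.$$
Hence $r(H(y))\le C(\varrho(0)+|y|)$ there, and this part of the integral is at most $C\Pi^*$. ∎

*Proof of Corollary 1.4.* By scaling we may take $M=t=1$. Only one layer carries mass, and it has $\tau=\frac12$. Put $\xi=1+|y|$. For $\Lambda=0$, (2.4) gives $H\asymp\xi^{-\sigma/(1-\beta)}$ and $r_0(H)\asymp\xi$. Let
$$\Phi(\xi)=1+\int_1^\xi\rho^{N-n\beta-1}d\rho,\qquad\mathcal U(y)=\xi^{-n}\Phi(\xi)^{1/(1-\beta)}.$$

*Upper bound.* Since $\Phi(\xi)\ge c\,\xi^{N-n\beta}$, we have $\mathcal U\ge cH$ and $|\nabla\log\mathcal U|\le C/\xi$. Also $\mathcal U(z)\le C\mathcal U(y)$ for $|z|\ge|y|$, and
$$\int_{B_\xi}\mathcal U^\beta\le C\Phi(\xi)^{1/(1-\beta)}.$$
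Therefore
$$\int_{|z-y|>\xi/2}\mathcal U(z)^\beta|z-y|^{-n}dz\le C\mathcal U(y)+C\xi^{-\sigma}\mathcal U(y)^\beta\le C\mathcal U(y).$$
It follows that $C\mathcal U$ is a $C$-weight for $(0,\tau)$ that dominates $\nu$. Apply Lemma 2.4(c) to $C\max\{\mathcal U,\mathcal U(x)\}$. This gives $\mathbf W^\mu(x,1)\le C\mathcal U(x)$.

*Lower bound.* Use Lemma 3.3 with $L=0$ and a constant floor so small that $A_1\Xi\le H(x)$. Then $u_*(x,1)^q\ge c\,b(x)$. Let $E(\rho)=\int_{B_\rho}b^\beta$. Since $R\le C\xi$, equation (3.2) gives
$$b(y)\ge c\,\xi^{-n}E(\xi).$$
Thus $E'(\rho)\ge c\rho^{N-1-n\beta}E(\rho)^\beta$ for $\rho\ge1$, and $E(1)\ge c$. Integration yields $E^{1-\beta}\ge c\,\Phi$, so $b\ge c\,\mathcal U$. ∎

**Remark 6.1.** The strict inequality in Theorem 1.3 cannot be relaxed. Let $p=\widetilde p_c$, so that $n\beta=N$, and keep the setting of the last proof. Take $\Lambda=A|x|^{-n}\log|x|$ with $|x|$ large.

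The set $\{H\le c\Lambda\}$ contributes at most $\Lambda/2$ to (1.11) if $c$ is small. On its complement $H\asymp(1+|y|)^{-n}$, $r_\Lambda(H)\asymp1+|y|$ and $|y|\le|x|/2$. This part contributes at most $C|x|^{-n}\log|x|$, with $C$ independent of $A\ge1$. So (1.11) leads to a potential of size at most $C|x|^{-n}\log|x|$. By (1.12), the true size is $|x|^{-n}(\log|x|)^{1/(1-\beta)}$.

## References

[1] H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).

[2] L. Boccardo, T. Gallouët, Non-linear elliptic and parabolic equations involving measure data, *J. Funct. Anal.* 87 (1989).

[3] V. Bögelein, F. Duzaar, U. Gianazza, Porous medium type equations with measure data and potential estimates, *SIAM J. Math. Anal.* 45 (2013).

[4] M. Bonforte, J. L. Vázquez, Quantitative local and global a priori estimates for fractional nonlinear diffusion equations, *Adv. Math.* 250 (2014).

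[5] D. T. Cao, I. E. Verbitsky, Nonlinear elliptic equations and intrinsic potentials of Wolff type, *J. Funct. Anal.* 272 (2017).

[6] F. M. Cassanello, F. De Filippis, C. Stanko, No time gap in Harnack inequalities for nonlocal doubly nonlinear parabolic equations, arXiv:2611.39914.

[7] Z.-Q. Chen, T. Kumagai, Heat kernel estimates for stable-like processes on $d$-sets, *Stochastic Process. Appl.* 108 (2003).

[8] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[9] L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, *Ann. Inst. Fourier* 33 (1983).

[10] B. Jessen, J. Marcinkiewicz, A. Zygmund, Note on the differentiability of multiple integrals, *Fund. Math.* 25 (1935).

[11] M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, *Duke Math. J.* 173 (2024).

[12] T. Kilpeläinen, J. Malý, The Wiener test and potential estimates for quasilinear elliptic equations, *Acta Math.* 172 (1994).

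[13] T. Kuusi, G. Mingione, Y. Sire, Nonlocal equations with measure data, *Comm. Math. Phys.* 337 (2015).

[14] N. Liao, Nonlocal intrinsic Harnack estimates, arXiv:2609.17400.

[15] V. Liskevich, I. I. Skrypnik, Pointwise estimates for solutions of singular quasi-linear parabolic equations, arXiv:1205.1443.

[16] V. Liskevich, I. I. Skrypnik, Z. Sobol, Estimates of solutions for the parabolic $p$-Laplacian equation with measure via parabolic nonlinear potentials, arXiv:1205.1445.

[17] Q.-H. Nguyen, S. Nowak, Y. Sire, M. Weidner, Potential theory for nonlocal drift-diffusion equations, *Arch. Ration. Mech. Anal.* 248 (2024).

[18] O. Savin, E. Valdinoci, Density estimates for a nonlocal variational model via the Sobolev inequality, *SIAM J. Math. Anal.* 43 (2011).

[19] M. Savchenko, I. Skrypnik, Y. Yevgenieva, Harnack-type inequalities for nonlocal parabolic equations in the upper fast-diffusion range, arXiv:2610.29553.

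[20] B. Shang, C. Zhang, Integral Harnack-type estimates and the rate of extinction for nonlocal doubly nonlinear parabolic equations, arXiv:2610.41329.

[21] Z. Shen, $L^p$ estimates for Schrödinger operators with certain potentials, *Ann. Inst. Fourier* 45 (1995).

[22] J. L. Vázquez, Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type, *J. Eur. Math. Soc.* 16 (2014).

[23] J. L. Vázquez, The fractional $p$-Laplacian evolution equation in $\mathbb R^N$ in the sublinear case, arXiv:2011.01521.
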